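\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\foN}{\mathfrak{N}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Conf}{\operatorname{Conf}}

\begin{document}

\title{The tropical vertex via spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Pandharipande and Siebert expressed commutators in the tropical
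vertex group through genus 0 relative Gromov-Witten invariants of
orbifold blow-ups of toric surfaces. We give a short proof of their
formula by showing that both sides count the same spanning trees of a
bipartite graph. The proof uses no tropical curves, no correspondence
theorem and no localization. The multiple cover contributions are
determined along the way by the geometry of one explicit plane curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Commutators}
Let $M=\ZZ^2$, with the form $(a,b)\wedge(a',b')=ab'-a'b$, and let
$(R,\fom)$ be a complete local $\CC$-algebra. A primitive vector $m\in M$
and a function $f\in\CC[z^m]\widehat\otimes R$ congruent to $1$ modulo
$z^m\fom$ define an automorphism of the algebra $\CC[M]\widehat\otimes R$,
$$\theta_{m,f}(z^p)=f^{m\wedge p}z^p .$$
These automorphisms topologically generate the tropical vertex group.

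Fix primitive vectors $m_1,m_2$ with $m_1\wedge m_2>0$, spanning a cone
$\sigma\subseteq\RR^2$. For $v,v'\in\sigma$, we say that $v'$ has
\emph{larger slope} than $v$ if $v\wedge v'>0$. Kontsevich and Soibelman
\cite{KS} observed that there is a unique factorization
\begin{equation}\label{fact}
\theta_{m_1,f_{m_1}}\,\theta_{m_2,f_{m_2}}=\prod_m\theta_{m,f_m}
\end{equation}
over the primitive vectors $m\in\sigma$, with slopes increasing from
right to left. The two outer factors on the right are the given
automorphisms in reverse order. The others therefore multiply to the
commutator
$$\theta_{m_2,f_{m_2}}^{-1}\,\theta_{m_1,f_{m_1}}\,
\theta_{m_2,f_{m_2}}\,\theta_{m_1,f_{m_1}}^{-1}.$$

Let $\Xi=\Xi_1\sqcup\Xi_2$ be a finite set with an integer $r_\xi\ge1$
attached to each element, and put $m_\xi=m_i$ for $\xi\in\Xi_i$. We take
\begin{equation}\label{initial}
f_{m_i}=\prod_{\xi\in\Xi_i}\bigl(1+t_\xi z^{r_\xi m_i}\bigr),\qquad i=1,2,
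\end{equation}
over the power series ring in the variables $t_\xi$. To any finite order,
every pair of initial functions is a specialization of such a pair.

\subsection{Surfaces}\label{surfaces}
Let $m$ be a primitive vector in the interior of $\sigma$. Let $X$ be the
complete toric surface with rays $-m_1,-m_2,m$ and corresponding divisors
$D_1,D_2,D_\out$. Removing the three torus fixed points leaves a surface
$X^o$ with disjoint divisors $D_1^o,D_2^o,D_\out^o$, each isomorphic to
$\CC^*$. Choose a nonsingular projective toric surface
$\widetilde X\to X$ on which the strict transforms of the three divisors
are disjoint. We keep their names.

Choose distinct points $x_\xi\in D_i^o$ for $\xi\in\Xi_i$. In local
coordinates $x,y$ at $x_\xi$ with $D_i=\{x=0\}$, blow up the ideal
$(x,y^{r_\xi})$, and give the resulting $A_{r_\xi-1}$-singularity its
canonical structure of a nonsingular stack. This defines the
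\emph{orbifold blow-up} $\nu:Y\to\widetilde X$, with exceptional curves
$E_\xi$. We have
$$E_\xi^2=-1/r_\xi,\qquad \nu^*D_i=D_i'+\sum_{\xi\in\Xi_i}r_\xi E_\xi .$$
Near $E_\xi$, the strict transform $D_i'$ is the locus $x/y^{r_\xi}=0$ in
the chart with coordinates $(x/y^{r_\xi},y)$. The strict transform of
$\{y=0\}$ misses $D_i'$ and meets $E_\xi$ with multiplicity $1/r_\xi$.

Let $\bd=(d_\xi)$ be a tuple of non-negative integers such that
\begin{equation}\label{balance}
\sum_\xi r_\xi d_\xi m_\xi=km,\qquad k\ge1 .
\end{equation}
Let $\beta\in H_2(\widetilde X,\ZZ)$ have degree
$\sum_{\xi\in\Xi_i}r_\xi d_\xi$ on $D_i$, degree $k$ on $D_\out$, and
degree $0$ on the other toric divisors. The class
$\beta_\bd=\nu^*\beta-\sum r_\xi d_\xi E_\xi$ satisfies
$$\beta_\bd\cdot E_\xi=d_\xi,\qquad \beta_\bd\cdot D_i'=0.$$
Consider genus 0 stable maps to $Y$ relative to $D_\out$, of class
$\beta_\bd$, whose only marking has contact order $k$ with $D_\out$.
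Those lying over $X^o$ form an open substack of virtual dimension 0. It
is proper, as we will see in Section \ref{degeneration}. Let
$N[\bd]\in\QQ$ be the degree of its virtual class.

\subsection{Formula}
Our purpose is to give a simple proof of the commutator formula of Gross,
Pandharipande and Siebert.

\begin{theorem}[\cite{GPS}]\label{main}
For the initial functions \eqref{initial} and every primitive $m$ in the
interior of $\sigma$,
$$\log f_m=\sum_{k\ge1}\ \sum_{\bd}\ k\,N[\bd]\,
\Bigl(\prod_\xi t_\xi^{d_\xi}\Bigr)z^{km},$$
where $\bd$ runs over the solutions of \eqref{balance}.
\end{theorem}

This is the full commutator formula, Theorem 5.6 of \cite{GPS}, whose
graded partitions have parts $r_\xi d_\xi$. Their Theorem 5.4 is the case
$r_\xi=1$. Their Theorem 0.1 follows on setting also $t_\xi=t$ and taking
$m_1,m_2$ to be the standard basis.\footnote{The variant for three or
more initial lines outlined in Section 5.7 of \cite{GPS} is not treated
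here.}

The original proof perturbs a scattering diagram to obtain tropical
curves. It converts these to holomorphic curves by adapting the
correspondence theorems of \cite{Mk,NS}, and then applies the
degeneration formula. The multiple cover contributions are computed by
localization as in \cite{BP}. Tyomkin \cite{Ty} has since given a short
proof of the genus 0 correspondence. The generalizations of the formula
by Bousseau \cite{Bo} and by Arg\"uz and Gross \cite{AG} also pass through
tropical curves, and use logarithmic Gromov-Witten theory.

We keep the degeneration and replace the other steps by two observations.
First, the rational curves in $X$ with prescribed boundary points are the
solutions of equations which are monomial in the differences $a_i-a_j$ of
points on a line. Adding general constants to these differences does not
change the number of solutions, and afterwards the solutions can be read
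off: there is one for each stable spanning tree of a bipartite quiver.
Second, the multiple cover contributions need not be known in advance.
The formula holds with a universal series in place of each binomial in
\eqref{initial}, and a trivial case of the formula identifies that series.

Stable trees are familiar on the algebraic side. Reineke \cite{Re}
derived factorizations \eqref{fact} from Harder-Narasimhan filtrations.
Section \ref{trees} is his argument for representations of dimension at
most one at each vertex; see also \cite{MR}. The closest earlier work is
that of Reineke, Stoppa and Weist \cite{RSW}, who identified the tropical
counts of \cite{GPS} with numbers of stable trees in the coprime case.
The direct count of holomorphic curves in Section \ref{holo} appears to
be new. Its shifted hyperplane arrangement is the one used to evaluate
Jeffrey-Kirwan residues for quivers \cite{BMP,OS}. Parker \cite{Pa} has
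earlier obtained relative invariants of a one point blow-up from a gluing
formula, in the tropical setting of exploded manifolds. From \cite{GPS}
we borrow the use of square-zero variables and the geometric arguments of
Section \ref{gw}, for which we give proofs.

\subsection{Plan of the paper}
Section \ref{trees} expresses the factorization in terms of trees, and
Section \ref{holo} does the same for rational curves in $X$. Both
sections are elementary. The degeneration is carried out in Section
\ref{gw}, and Theorem \ref{main} is deduced in Section \ref{formula}.
Beyond textbook material, we rely only on the foundations of relative
Gromov-Witten theory and the degeneration formula \cite{L1,L2,AF}. No
result of \cite{GPS} is assumed.

\section{Trees}\label{trees}

\subsection{Hamiltonians}
Give $\CC[M]\widehat\otimes R$ the Poisson bracket
$\{z^v,z^p\}=(v\wedge p)z^{v+p}$. For $H\equiv0$ modulo $\fom$, let
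$\Phi(H)=\exp\{H,\cdot\}$. Then
\begin{equation}\label{ham}
\theta_{m,f}=\Phi\Bigl(\sum_kc_kz^{km}\Bigr)
\quad\text{when}\quad \log f=\sum_kk\,c_kz^{km},
\end{equation}
and \eqref{fact} takes the form
\begin{equation}\label{fact2}
\Phi(H_{m_1})\,\Phi(H_{m_2})=\prod_m\Phi(H_m).
\end{equation}
Existence and uniqueness follow by induction on the order. If
\eqref{fact2} holds modulo $\fom^j$, the error is central modulo
$\fom^{j+1}$, and each of its monomials must be assigned to the ray
containing its exponent. Nonzero brackets have exponents in the interior
of $\sigma$, so the two outer factors are never corrected. By uniqueness,
the factorization commutes with specialization of the coefficients.

\subsection{Stability}
Let $\bv=(v_1,\dots,v_n)$ be a list of vectors, each of the form
$v_i=w_im_1$ or $v_i=w_im_2$ with $w_i$ a positive integer. The two forms
split $V=\{1,\dots,n\}$ as $V_1\sqcup V_2$. Let $Q$ be the quiver on $V$
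with $v_i\wedge v_j$ arrows from $i\in V_1$ to $j\in V_2$. Write
$v_I=\sum_{i\in I}v_i$, and let $\kappa(I,J)$ be the number of arrows
from $I$ to $J$. Then
\begin{equation}\label{skew}
\kappa(I,J)-\kappa(J,I)=v_I\wedge v_J .
\end{equation}

To break ties between slopes, choose general vectors
$\tilde v_i\in\sigma$ close to the $v_i$. For distinct nonempty
$I,J\subseteq V$, the number $\tilde v_I\wedge\tilde v_J$ is then nonzero,
and has the sign of $v_I\wedge v_J$ whenever the latter is nonzero. By
the \emph{slope of $I$} we mean that of $\tilde v_I$.

A \emph{subquiver} $G=(I,S)$ consists of a set $I\subseteq V$ and a set
$S$ of arrows between vertices of $I$. A subset $J\subseteq I$ is
\emph{closed} if no arrow of $S$ enters $J$ from $I\setminus J$. A
nonempty subquiver is \emph{stable} if every nonempty proper closed
subset has smaller slope than $I$. A stable subquiver is connected, since
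two complementary subsets of $I$ cannot both have smaller slope than $I$.
Let $\tau_I$ be the number of stable trees with vertex set $I$, and put
$$\tau(\bv)=\tau_V .$$

\begin{lemma}\label{HN}
The vertex set of a subquiver $G$ has a unique ordered partition
$I_1,\dots,I_s$ such that the slopes decrease, each $G|_{I_j}$ is stable,
and no arrow of $G$ goes from a later block to an earlier one.
\end{lemma}

\begin{proof}
Let $I_1$ be the nonempty closed set of largest slope. Closed subsets of
$G|_{I_1}$ are closed in $G$, so $G|_{I_1}$ is stable. Partition the
remaining vertices by induction. Since $I_1\cup I_2$ is closed, it has
smaller slope than $I_1$, and hence so does $I_2$.

Conversely, take any partition as in the statement. Then $I_1$ is closed.
If $J$ is closed, each nonempty $J\cap I_j$ is closed in $G|_{I_j}$, so
its slope is at most that of $I_j$, and thus at most that of $I_1$.
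Therefore $I_1$ is the closed set of largest slope, and uniqueness
follows by induction.
\end{proof}

\subsection{Factorization}

\begin{proposition}\label{algebra}
Write $H_{m_i}=\sum_{w\ge1}\alpha(wm_i)z^{wm_i}$ for $i=1,2$. Then the
Hamiltonians in \eqref{fact2} are
$$H_m=\sum_{n\ge1}\frac1{n!}\sum_{\bv}\tau(\bv)\,
\alpha(v_1)\cdots\alpha(v_n)\,z^{v_V},$$
where $\bv$ runs over the lists of length $n$ with $v_V\in\ZZ_{>0}\,m$.
\end{proposition}

\begin{proof}
Fix any list $\bv$. Consider the associative $\QQ[h,h^{-1}]$-algebra with
basis $b_I$, $I\subseteq V$, in which
$$b_Ib_J=(1+h)^{\kappa(I,J)}\,b_{I\cup J}$$
if $I,J$ are disjoint, and $b_Ib_J=0$ otherwise. The factor
$(1+h)^{\kappa(I,J)}$ enumerates the sets of arrows from $I$ to $J$, with
weight $h$ for each arrow. Put
$$\rho_I=\sum_{S:\ (I,S)\text{ stable}}h^{|S|-|I|+1}.$$
As stable subquivers are connected, $\rho_I$ is a polynomial in $h$ with
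constant term $\tau_I$. We have
\begin{equation}\label{quantum}
\prod_{i\in V_1}\Bigl(1+\frac{b_{\{i\}}}h\Bigr)
\prod_{i\in V_2}\Bigl(1+\frac{b_{\{i\}}}h\Bigr)
=\sum_{(I,S)}h^{|S|-|I|}\,b_I
=\prod_{I\ne\emptyset}\Bigl(1+\rho_I\frac{b_I}h\Bigr),
\end{equation}
where the sum is over all subquivers and the slopes in the last product
decrease from left to right. The first equality is direct expansion, and
the second is Lemma \ref{HN}.

The $\QQ[h]$-span of the elements $b_I/h$ with $I\neq\emptyset$ is a
nilpotent Lie algebra under the commutator. Let
$\epsilon_1,\dots,\epsilon_n$ be commuting variables of square zero, and
put $\epsilon_I=\prod_{i\in I}\epsilon_i$. By \eqref{skew}, the assignment
$$h\mapsto0,\qquad b_I/h\mapsto\epsilon_Iz^{v_I}$$
takes commutators to Poisson brackets. Each factor $1+b$ in
\eqref{quantum} equals $\exp(b)$, so the Baker-Campbell-Hausdorff formula
transports \eqref{quantum} to
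\begin{equation}\label{classical}
\Phi\Bigl(\sum_{i\in V_1}\epsilon_iz^{v_i}\Bigr)\,
\Phi\Bigl(\sum_{i\in V_2}\epsilon_iz^{v_i}\Bigr)
=\prod_{I\neq\emptyset}\Phi\bigl(\tau_I\epsilon_Iz^{v_I}\bigr).
\end{equation}
Factors with parallel $v_I$ are consecutive and commute. After grouping
them, \eqref{classical} is a factorization of the form \eqref{fact2}.

It suffices to prove the proposition when finitely many of the
$\alpha(v)$ are independent variables and the rest are zero. The
derivative
$\partial^nH_m/\partial\alpha(v_1)\cdots\partial\alpha(v_n)$ at
$\alpha=0$ is the coefficient of $\epsilon_V$ in $H_m$ after the
substitution $\alpha(v)=\sum_{i:\,v_i=v}\epsilon_i$. By
\eqref{classical}, this coefficient is $\tau(\bv)z^{v_V}$ if
$v_V\in\ZZ_{>0}\,m$, and is zero otherwise. The proposition is now
Taylor's formula.
\end{proof}

The proof shows in particular that $\tau(\bv)$ is independent of the
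choice of the $\tilde v_i$.

\subsection{A criterion}
The function $\lambda(J)=\tilde v_J\wedge\tilde v_V$ is additive in $J$
and vanishes only for $J=\emptyset$ and $J=V$. Let $\Gamma$ be a spanning
tree of $Q$. For $e\in\Gamma$, let $J_e$ be the vertex set of the
component of $\Gamma\setminus e$ containing the tail of $e$. For any
$J\subseteq V$, the indicator functions satisfy
\begin{equation}\label{cuts}
1_J=\sum_{e\in\Gamma\text{ leaving }J}1_{J_e}
-\sum_{e\in\Gamma\text{ entering }J}1_{J_e}+\text{constant},
\end{equation}
since the two sides change by the same amount along each arrow of
$\Gamma$. For closed $J$, the number $\lambda(J)$ is therefore the sum of
the $\lambda(J_e)$ over the arrows leaving $J$. The sets $J_e$ are
themselves closed, so
\begin{equation}\label{criterion}
\Gamma\text{ is stable}\iff\lambda(J_e)>0\ \text{ for all }e\in\Gamma .
\end{equation}

\section{Holomorphic counts}\label{holo}

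\subsection{Monomial equations}
Assume from now on that $V_1$ and $V_2$ are nonempty, so that $Q$ is
connected. Let $A$ be its set of arrows. Let
$$\TT=\{\mu\in(\CC^*)^V\mid\mu_1\cdots\mu_n=1\},$$
and write $\mu_J=\prod_{i\in J}\mu_i$. Define $F:(\CC^*)^A\to\TT$ by
letting $F(y)_i$ be the product of the $y_e$ over the arrows at $i$ if
$i\in V_1$, and the inverse of that product if $i\in V_2$. For
$\mu=F(y)$,
\begin{equation}\label{muJ}
\mu_J=\prod_{e\text{ leaving }J}y_e\ \prod_{e\text{ entering }J}y_e^{-1}.
\end{equation}
Let $L\subseteq\CC^A$ be the space of vectors of the form $y_e=a_i-a_j$
for $e:i\to j$, where $a\in\CC^V$. The vector $y$ determines $a$ up to
translation, so $L$ and $\TT$ both have dimension $n-1$.

\begin{theorem}\label{degree}
For general $\mu\in\TT$, the equation $F(y)=\mu$ has exactly $\tau(\bv)$
solutions in $L$.
\end{theorem}

We will prove this by translating $L$. The next lemma ensures that no
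solutions are lost. Let $\pi:\CC^A\to\CC^A/L$ be the projection, and let
$$\Omega=\bigl\{\mu\in\TT\ \big|\ |\mu_J|<\tfrac12
\text{ whenever }\lambda(J)>0\bigr\}.$$
This open set is connected, being defined by linear inequalities in the
$\log|\mu_i|$. For small $t>0$, it contains the point $t^\lambda$ given
by $\mu_J=t^{\lambda(J)}$. Passing to complements shows that $|\mu_J|>2$
on $\Omega$ whenever $\lambda(J)<0$.

\begin{lemma}\label{bounded}
A subset of $F^{-1}(\Omega)$ with bounded image under $\pi$ is bounded.
\end{lemma}

\begin{proof}
Otherwise it contains a sequence along which $\|y\|\to\infty$ and
$y/\|y\|$ converges. The limit is a nonzero vector of $L$, so it comes
from a nonconstant function $a:V\to\CC$. Let $J,J'$ denote level sets of
$a$, with values $a_J,a_{J'}$. By \eqref{muJ} and \eqref{skew},
$$|\mu_J|\ \sim\ \|y\|^{\,v_J\wedge v_V}
\prod_{J'\ne J}|a_J-a_{J'}|^{\,v_J\wedge v_{J'}}.$$
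If $v_J\wedge v_V>0$, then $\lambda(J)>0$ and $|\mu_J|\to\infty$, which
is impossible in $\Omega$. The numbers $v_J\wedge v_V$ add up to zero, so
they all vanish. The vectors $v_J$ are therefore parallel, and
$|\mu_J|\to1$. This too is impossible in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Consider the holomorphic map
$$(F,\pi):F^{-1}(\Omega)\longrightarrow\Omega\times\CC^A/L$$
between manifolds of dimension $|A|$. On the preimage of a compact set,
the coordinates $y_e$ are bounded by Lemma \ref{bounded}, and their
product $\mu_{V_1}$ is bounded away from zero. So the map is proper. Its
target is connected, hence all regular values have the same number of
preimages. The value $(\mu,\pi(\eta))$ is regular exactly when the
solutions of $F(y)=\mu$ in $\eta+L$ are all simple. By generic
smoothness, this holds for $\eta=0$ and general $\mu$. It remains to find
one regular value with $\tau(\bv)$ preimages.

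Choose $\eta\in\CC^A$ whose signed sum around every cycle of the
underlying graph of $Q$ is nonzero. At any point of $\eta+L$, the arrows
with $y_e=0$ then form a forest. For each spanning tree $\Gamma$, the
functions $y_e$, $e\in\Gamma$, are affine coordinates on $\eta+L$. Let
$y^\Gamma$ be their common zero. No other coordinate vanishes there, so
the points $y^\Gamma$ are distinct.

Consider the solutions of $F(y)=t^\lambda$ in $\eta+L$ as $t\to0$. They
stay bounded by Lemma \ref{bounded}. Let $\bar y$ be a limit point, and
let $J$ be a connected component of the forest on $V$ formed by the
arrows with $\bar y_e=0$. By \eqref{muJ}, $t^{\lambda(J)}$ has a finite
nonzero limit. Hence $\lambda(J)=0$ and $J=V$. Thus for small $t$, every
solution is close to one of the points $y^\Gamma$.

Fix $\Gamma$ and $e\in\Gamma$. The only arrow of $\Gamma$ between $J_e$
and its complement is $e$. So near $y^\Gamma$, formula \eqref{muJ} reads
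$$\mu_{J_e}=y_e\cdot(\text{a unit}),$$
and the functions $\mu_{J_e}$ are local coordinates on $\eta+L$ centered
at $y^\Gamma$. By \eqref{cuts}, the equation $F(y)=t^\lambda$ is
equivalent to
$$\mu_{J_e}=t^{\lambda(J_e)},\qquad e\in\Gamma.$$
For small $t$, this system has a single, simple solution near $y^\Gamma$
if all $\lambda(J_e)$ are positive, and has none otherwise. By
\eqref{criterion}, there are $\tau(\bv)$ solutions in all.
\end{proof}

\subsection{Rational curves}
Suppose $v_V=km$. Let $\foM(\bv)$ be the moduli stack of maps
$$\varphi:(\PP^1,a_1,\dots,a_n,\infty)\to X^o$$
which meet the boundary only at the distinct marked points, with contact
order $k$ along $D_\out$ at $\infty$, and contact order $w_i$ along $D_l$
at $a_i$ for $i\in V_l$. Evaluation at the $a_i$ gives
$$\ev:\foM(\bv)\to\bD=(D_1^o)^{V_1}\times(D_2^o)^{V_2}.$$

Write $s\mapsto s^v$ for the one-parameter subgroup of
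$T=M\otimes\CC^*\subseteq X$ defined by $v\in M$. A rational function on
$\PP^1$ is determined up to scale by its divisor, so the maps in question
are exactly
$$\varphi(u)=c\prod_{j}(u-a_j)^{-v_j},\qquad c\in T.$$
Hence $\foM(\bv)$ is the quotient of $T\times\Conf_n(\CC)$ by the affine
changes of the coordinate $u$. It is nonsingular of dimension $n$.

For $p\in M$, define a character of $T$ by $\chi_p(s^v)=s^{v\wedge p}$.
The characters $\chi_{m_1},\chi_{m_2},\chi_m$ extend to $D_1^o,D_2^o,
D_\out^o$ respectively, and identify these divisors with $\CC^*$. Put
$\zeta_i=\chi_{v_i}(\varphi(a_i))$. If $y\in L$ is defined by
$a_1,\dots,a_n$, then
\begin{equation}\label{zeta}
\zeta_i=\chi_{v_i}(c)\prod_{j\neq i}(a_i-a_j)^{v_i\wedge v_j}
=\pm\chi_{v_i}(c)\,F(y)_i,
\end{equation}
with signs depending only on $\bv$. Multiplying over $i$ gives
\begin{equation}\label{weil}
\zeta_1\cdots\zeta_n=\pm\chi_m(c)^k=\pm\chi_m(\varphi(\infty))^k,
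\end{equation}
a case of Weil reciprocity.

\begin{proposition}\label{hol}
The degree of $\ev:\foM(\bv)\to\bD$ is $\tau(\bv)/(w_1\cdots w_n)$, where
a map which is not dominant has degree $0$.
\end{proposition}

\begin{proof}
The map $\zeta:\foM(\bv)\to(\CC^*)^n$ is $\ev$ followed by a map of degree
$w_1\cdots w_n$. We must show that $\zeta$ has degree $\tau(\bv)$.

Choose a subtorus $T'\subseteq T$ complementary to $\{s^m\}$, so that
$\chi_m$ is a coordinate on $T'$. Rescaling $u$ multiplies $c$ by an
arbitrary element $s^{km}$. We may therefore require $c\in T'$, which
fixes $u$ up to translations and $k$-th roots of unity. So
$T'\times(\Conf_n(\CC)/\CC)$ covers $\foM(\bv)$ with degree $k$. On this
cover, \eqref{zeta} factors $\zeta$ as
$$T'\times(\Conf_n(\CC)/\CC)\xrightarrow{\ \mathrm{id}\times F\ }
T'\times\TT\longrightarrow(\CC^*)^n .$$
Since $\Conf_n(\CC)/\CC$ is open and dense in $L$, the first map has
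degree $\tau(\bv)$ by Theorem \ref{degree}. The second has degree $k$ by
\eqref{weil}. The two factors $k$ cancel.
\end{proof}

\section{Gromov-Witten theory}\label{gw}

\subsection{Relative maps}\label{relative}
We use stable relative maps as in \cite{L1,L2}, and as in \cite{AF} for
orbifold targets. The target may be expanded by chains of
$\PP^1$-bundles, or \emph{bubbles}, over the relative divisors. Contact
orders match at the nodes joining consecutive levels. All our targets
project to $X$, and we write $g:C\to X$ for the induced map from the
coarse domain.

Suppose $C$ is connected of genus 0, $g$ is nonconstant, and
$g(C)\subseteq X^o$. The boundary divisors of $X^o$ are affine, so $g$
contracts every component lying over one of them. We need three facts.

\begin{enumerate}
\item[(a)] \emph{Every component not contracted by $g$ meets the preimage
of each of $D_1,D_2,D_\out$.} Indeed, $X$ has Picard rank one.

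\item[(b)] \emph{Let $D$ be a relative divisor and $Z$ a connected
component of $g^{-1}(D)$. The noncontracted branches meeting $Z$ have the
same total contact order with $D$ as the markings in $Z$.} This follows
from the matching condition, as the bubble components map to fibers. In
particular $Z$ contains a marking, so $g^{-1}(D_\out)$ is connected.

\item[(c)] \emph{Let the target be $\widetilde X$ or $Y$. Suppose only
one component $P$ has nonconstant image in the unexpanded target, and the
markings have distinct images there. Then $C=P$ and there are no
bubbles.} Indeed, the rest of $C$ consists of trees, each attached to $P$
once and carrying at most one marking. Every component of such a tree has
at least two special points, and hence exactly two. So all of them are
totally ramified covers of bubble fibers, and any bubble would violate
stability.
\end{enumerate}

\subsection{Properness}
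The following is a version of the loop argument in Proposition 4.2 of
\cite{GPS}.

\begin{lemma}\label{proper}
Let $\mathcal C\to S=\operatorname{Spec}\CC[[t]]$ be a family of connected
nodal genus 0 curves, and let $g:\mathcal C\to X$ be nonconstant on the
fibers. Suppose the generic fiber maps to $X^o$, the preimage of $D_\out$
in it is connected, and the points where its image meets $D_1\cup D_2$
have their limits in $X^o$. Then the special fiber maps to $X^o$.
\end{lemma}

\begin{proof}
Let $\mathcal C\to\mathcal C'\to X\times S$ be the Stein factorization.
The special fiber $C_0'$ arises from a genus 0 curve by contracting
connected subcurves, so it has no cycle of components. Call a point of
$C_0'$ a \emph{corner} if it maps to a torus fixed point. Form the graph
whose vertices are the corners and the components of $C_0'$ mapping onto
toric divisors, with an edge for each incidence. This graph is a finite
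forest. Each vertex given by a component has valence at least two.

Let $p$ be a corner, and let $D$ be either toric divisor through its
image. A multiple of $D$ is Cartier, so the preimage of $D$ in
$\mathcal C'$ contains a curve through $p$. Either this curve is a
component of $C_0'$ mapping onto $D$, or it dominates $S$. By hypothesis,
the latter can happen only for $D=D_\out$, and for at most one $p$. So
every corner has valence at least two, except possibly for one of valence
one. But a nonempty finite forest without isolated vertices has at least
two leaves. Hence there are no corners.
\end{proof}

\subsection{Toric invariants}
Let $\overline\foM(\bv)\supseteq\foM(\bv)$ be the stack of genus 0 stable
maps to $\widetilde X$ relative to $D_1\cup D_2\cup D_\out$ which lie
over $X^o$ and have the contact orders prescribed by $\bv$. Its virtual
dimension is $n$.

\begin{proposition}\label{toric}
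The map $\ev:\overline\foM(\bv)\to\bD$ is proper, and
$$\ev_*[\overline\foM(\bv)]^\vir=\frac{\tau(\bv)}{w_1\cdots w_n}\,[\bD].$$
\end{proposition}

\begin{proof}
The stack of all stable relative maps to $\widetilde X$ with these
discrete data is proper. So $\ev$ is proper by (b), Lemma \ref{proper}
and the valuative criterion. The push-forward is a multiple of $[\bD]$,
and may be computed over any dense open subset. On $\foM(\bv)$, which is
nonsingular of dimension $n$, the virtual class is the fundamental class.
By Proposition \ref{hol}, it suffices to show that a general fiber of
$\ev$ lies in $\foM(\bv)$.

Take a map whose markings have distinct images, and let $P_1,\dots,P_s$
be the components not contracted by $g$. By (a), each meets the connected
set $g^{-1}(D_\out)$, whose image is one point $q$. As the genus is 0,
each $P_j$ meets that set only once, and each connected component of
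$g^{-1}(D_1\cup D_2)$ meets only one noncontracted branch. By (b), we
obtain a partition of $V$ into nonempty sets $J_1,\dots,J_s$ with
$g|_{P_j}\in\foM((v_i)_{i\in J_j})$. If $k_j>0$ is the contact order of
$P_j$ with $D_\out$, then \eqref{weil} gives
$$\prod_{i\in J_j}\zeta_i=\pm\chi_m(q)^{k_j}.$$
For $s\ge2$, it follows that
$\prod_{i\in J_1}\zeta_i^{k_2}=\pm\prod_{i\in J_2}\zeta_i^{k_1}$. A
general point of $\bD$ satisfies none of these finitely many relations.
Over such a point $s=1$, and (c) finishes the proof.
\end{proof}

\subsection{Degeneration}\label{degeneration}
Degenerate $\widetilde X$ to the normal cone of $D_1\sqcup D_2$. Then
perform the orbifold blow-ups in the family, along the strict transforms
of the sections $x_\xi\times\CC\subseteq D_i\times\CC$. We obtain a
family $W\to\CC$ with general fiber $Y$ and special fiber
$\widetilde X\cup B$. Here $B$ is a $\PP^1$-bundle over $D_1\sqcup D_2$,
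attached to $\widetilde X$ along its zero section and blown up at points
of its infinity section. Let $\mathcal D_i\subseteq W$ be the strict
transform of $D_i\times\CC$, and let $C_\xi\subseteq B$ be the strict
transform of the fiber over $x_\xi$.

The class $\beta_\bd$ is determined by its degrees on the $E_\xi$ and on
divisors from $\widetilde X$, all of which extend over $W$. Let
$\foN\to\CC$ be the stack of stable maps to expansions of the fibers of
$W$, relative to $D_\out$, which lie over $X^o$ and have the discrete
data of $N[\bd]$.

Over $X^o$, the fibers of $\mathcal D_i\to\CC$ are affine and contain no
complete curve. Since $\beta_\bd$ has degree zero on $\mathcal D_i$,
\begin{equation}\label{miss}
\text{no map in $\foN$ meets $\mathcal D_1\cup\mathcal D_2$.}
\end{equation}
The only complete irreducible curves in $B$ which lie over $X^o$ and miss
the $\mathcal D_i$ are the $C_\xi$. So in the special fiber, as in the
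others, $g(C)$ meets $D_1\cup D_2$ only at the points $x_\xi$. By Lemma
\ref{proper}, $\foN$ is proper over $\CC$. Hence $N[\bd]$ is defined, and
equals the degree of the virtual class of the special fiber $\foN_0$.

The degeneration formula, in cycle form, states that
\begin{equation}\label{li}
[\foN_0]^\vir=\sum_\gamma\frac{w_1\cdots w_n}{n!}\
\mathrm{gl}_*\,\Delta^!\bigl([\foM_\gamma(\widetilde X)]^\vir\times
[\foM_\gamma(B)]^\vir\bigr).
\end{equation}
The sum is over the splittings $\gamma$ of the discrete data into data
for possibly disconnected relative maps to $\widetilde X$ and to $B$,
with $n$ labelled contact points of matching orders $w_1,\dots,w_n$. The
diagonal $\Delta$ matches the positions of these points, and
$\mathrm{gl}$ glues the maps. Invariants with disconnected domain are
products of connected ones.\footnote{See \cite{L2} for the cycle form,
and Section 5 of \cite{AF} for the corresponding identities of virtual
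classes for orbifolds. The orbifold points and the divisor $D_\out$ are
disjoint from the double locus and take no part in the gluing. This is
the form of the degeneration formula used in \cite{GPS}.} An identity of
cycle classes restricts to open substacks, and in \eqref{li} all the
stacks are restricted to maps lying over $X^o$.

For $r=r_\xi$, consider connected genus 0 maps to $B$, relative to the
zero section, which cover $C_\xi$ with degree $w$ and have a single
contact point. There are no orbifold markings, so the degree $w/r$ of the
exceptional divisor on such a map is an integer $j$. These maps form a
proper stack. Its virtual dimension is 0, since $c_1(B)\cdot C_\xi=1$.
Let $K^r_j\in\QQ$ be its virtual degree. This number depends only on $r$
and $j$, because a neighborhood of $C_\xi$ in $B$, with its zero section,
depends only on $r$. For $r=1$, the curve $C_\xi$ is a $(-1)$-curve
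transverse to the zero section, so
\begin{equation}\label{K11}
K^1_1=1.
\end{equation}

\begin{proposition}\label{geometry}
We have
$$N[\bd]=\sum_{n\ge1}\frac1{n!}\sum_{(\xi_1,j_1),\dots,(\xi_n,j_n)}
\tau(\bv)\prod_{i=1}^nK^{r_{\xi_i}}_{j_i}.$$
The inner sum is over the sequences in $\Xi\times\ZZ_{>0}$ with
$\sum_{i:\,\xi_i=\xi}j_i=d_\xi$ for all $\xi$, and
$v_i=j_ir_{\xi_i}m_{\xi_i}$.
\end{proposition}

\begin{proof}
Consider a splitting which occurs in $\foN_0$. By (a) and (b), each
connected component on the side of $\widetilde X$ contains the marking on
$D_\out$, so there is just one. As the genus is 0, each connected
component on the side of $B$ has a single contact point. By \eqref{miss},
the $i$-th of them covers a curve $C_{\xi_i}$, with some degree
$w_i=j_ir_{\xi_i}$. The splittings are thus indexed by the sequences in
the statement, and $\foM_\gamma(\widetilde X)=\overline\foM(\bv)$.

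The factor from $B$ in \eqref{li} is a zero-cycle of degree
$\prod_iK^{r_{\xi_i}}_{j_i}$ lying over the point
$x=(x_{\xi_i})\in\bD$. Push forward to $\bD\times\{x\}$ before applying
$\Delta^!$. By Proposition \ref{toric}, the factor from $\widetilde X$
then contributes $\tau(\bv)/(w_1\cdots w_n)$. Its denominator cancels the
multiplicity in \eqref{li}.
\end{proof}

\section{The commutator formula}\label{formula}

\subsection{A universal series}
For $r\geq 1$, define
$$U_r(q)=\exp\Bigl(\sum_{j\ge1}rj\,K^r_j\,q^j\Bigr).$$

\begin{proposition}\label{universal}
The formula of Theorem \ref{main} holds for the initial functions
$$f_{m_i}=\prod_{\xi\in\Xi_i}U_{r_\xi}\bigl(t_\xi z^{r_\xi m_i}\bigr).$$
\end{proposition}

\begin{proof}
By \eqref{ham}, the initial Hamiltonians are
$$H_{m_i}=\sum_{\xi\in\Xi_i}\sum_{j\ge1}
K^{r_\xi}_j\,t_\xi^j\,z^{jr_\xi m_i}.$$
Substitute their coefficients in Proposition \ref{algebra}. The
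coefficient of $\prod_\xi t_\xi^{d_\xi}$ in $H_m$ is $z^{km}$ times the
sum in Proposition \ref{geometry}, and so equals $N[\bd]z^{km}$. Now
apply \eqref{ham} again.
\end{proof}

\subsection{Multiple covers}
Theorem \ref{main} follows from Proposition \ref{universal} and the next
result.

\begin{proposition}
For every $r\ge1$, we have $U_r(q)=1+q$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{universal} to the standard basis $m_1,m_2$, and
write $z_i=z^{m_i}$. Take one point of order $r$ on $D_1$, with variable
$s$, and one point of order $1$ on $D_2$, with variable $t$. Work modulo
$t^2$. By \eqref{K11}, the second automorphism is $\Phi(tz_2)$. The first,
$\theta$, sends $z_2$ to $U_r(sz_1^r)z_2$. Their commutator is
$$\Phi(-tz_2)\,\theta\,\Phi(tz_2)\,\theta^{-1}
=\Phi(-tz_2)\,\Phi\bigl(t\,\theta(z_2)\bigr)
=\Phi\bigl(tz_2\,(U_r(sz_1^r)-1)\bigr).$$
By Proposition \ref{universal}, it also equals
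$\Phi\bigl(\sum_{j\ge1}N[j,1]\,s^jt\,z_1^{rj}z_2\bigr)$. Therefore
$$U_r(q)=1+\sum_{j\ge1}N[j,1]\,q^j .$$

We compute $N[j,1]$ directly. Here $m=(rj,1)$ and $k=1$. Choose
coordinates $x,y$ on $X\setminus D_\out=\CC^2$ so that $D_1=\{x=0\}$,
$D_2=\{y=0\}$, and the two centers are $(0,1)$ and $(1,0)$. Since $k=1$,
fact (a) shows that a map in the moduli space has just one component not
contracted by $g$. It meets $D_\out$ once, so $x$ and $y$ restrict to
polynomials on it, of degrees $rj$ and $1$. By \eqref{miss}, it meets the
axes only at the centers. It must therefore be the curve
$$x=(1-y)^{rj}.$$
On this curve, the local equation $x/(1-y)^r$ of $D_1'$ equals
$(1-y)^{r(j-1)}$. For $j\ge2$ this vanishes at $y=1$, contradicting
\eqref{miss}. The moduli space is then empty, and $N[j,1]=0$.

For $j=1$, the strict transform $P$ is a nonsingular rational curve of
the required class. It avoids $D_1'$, $D_2'$ and the orbifold point, and
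is transverse to $D_\out$. By \eqref{miss}, no component of a map in the
moduli space covers an exceptional curve. So by (c), the inclusion of $P$
is the only such map. Over $X^o$, the divisor $D_1'+D_2'+D_\out$ is
anticanonical, so $P$ has normal bundle $\mathcal O(-1)$. The moduli
space is thus a reduced point, and $N[1,1]=1$.
\end{proof}

The proof of Theorem \ref{main} is complete. Taking the logarithm of
$U_r$ gives, as a byproduct,
$$K^r_j=\frac{(-1)^{j-1}}{rj^2},$$
the values obtained by localization in Propositions 5.2 and 5.7 of
\cite{GPS}.

\subsection{Example}
Take $X=\PP^2$, with $k$ ordinary blow-ups on each of $D_1$ and $D_2$,
and all $d_\xi=1$. By Proposition \ref{geometry}, $N[\bd]$ is the number
of stable spanning trees of the complete bipartite graph on $k+k$
vertices.

For a stable tree, the integers $(v_{J_e}\wedge v_V)/k$ are non-negative.
By \eqref{cuts}, their sum over the arrows at any vertex is $1$. So the
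tree contains a perfect matching, necessarily unique. Conversely, choose
one of the $k!$ matchings, and one of the $k^{k-2}$ trees on its set of
pairs. The arrows of the matching will satisfy \eqref{criterion}. Each
edge between two pairs can be realized by two arrows, pointing in
opposite directions, and exactly one of them satisfies
\eqref{criterion}. Hence
$$N[\bd]=k!\,k^{k-2}.$$
For $k=1,2,3$ we recover the one line, two conics and eighteen cubics
found in Section 6.4 of \cite{GPS}.

\end{document}
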